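\documentclass[11pt]{article}
\usepackage[hmargin=2.5cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\zed}{\mathscr{Z}_{0}}
\newcommand{\zeds}{\mathscr{Z}_{s}}
\newcommand{\zedsi}{\mathscr{Z}_{-\sigma}}

\title{A short proof of the uniqueness and existence principles for
hierarchy equations of Gross-Pitaevskii and Hartree type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ammari, Liard and Rouffort attached a hierarchy equation to every
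$U(1)$-invariant initial value problem. They proved that it is equivalent to a
Liouville equation, and that it inherits uniqueness and existence from the
initial value problem. We give a short self-contained proof of these three
theorems under the original assumptions. The difficult ingredient, a
superposition principle for Borel vector fields in a Hilbert space, is obtained
from one inequality, which compares a solution of the Liouville equation with an
Euler step in the $1$-Wasserstein distance. The measures are neither projected
nor mollified, no auxiliary differential equation is solved, and the
finite-dimensional superposition principle is not used.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In the mean field limit, the reduced density matrices of a Bose gas obey the
infinite linear system
\begin{equation}\label{GP}
i\partial_t\gamma^{(k)}=\sum_{j=1}^k\big[-\Delta_{x_j},\gamma^{(k)}\big]
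+\sum_{j=1}^k\Tr_{k+1}\big[V(x_j-x_{k+1}),\gamma^{(k+1)}\big],\qquad k\in\N.
\end{equation}
This is the Hartree hierarchy when $V$ is a function, and the Gross-Pitaevskii
hierarchy when $V=\lambda\delta_0$. Uniqueness for \eqref{GP} is the last step
in the BBGKY derivation of the equation $i\partial_tu=-\Delta u+(V*|u|^2)u$. In
the Gross-Pitaevskii case it was proved by Erd\H{o}s, Schlein and Yau \cite{ESY}
with Feynman graphs, by Klainerman and Machedon \cite{KM} under a space-time
bound, and by Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS} with the quantum
de Finetti theorem.

Ammari, Liard and Rouffort \cite{ALR} found a principle that does not depend on
the model. Write $\gamma_t^{(k)}=\int|x^{\otimes k}\rangle\langle x^{\otimes
k}|\,d\mu_t(x)$, and let $\dot u=v(t,u)$ be the nonlinear equation. The hierarchy
is then equivalent to the Liouville equation
$\partial_t\mu_t+\nabla^T(v\mu_t)=0$. Every solution of the latter is an average
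of trajectories of $v$, so uniqueness of trajectories gives uniqueness for the
hierarchy.

The weight of this argument lies in the representation of $\mu_t$ by
trajectories, known as the superposition principle. It is quoted in \cite{ALR}
from \cite[Prop.~4.1]{AL}, which builds on \cite{AN15}. That proof has two
layers. The equation is projected on $\R^n$, where the theorem of
Ambrosio-Gigli-Savar\'e and Maniglia \cite{AGS,Ma} applies. This theorem is itself
proved by mollifying the measures, solving the regularized equation by
characteristics, and passing to the limit on path space. A second limit on path
space then removes the projection. The proof in $\R^\infty$ by Ambrosio and
Trevisan \cite{AT} has the same two layers; see \cite{AFS} for dual Banach spaces.
Stepanov and Trevisan \cite{ST} rely instead on the decomposition of normal metric
currents. Bernard \cite{Be} gives a proof in finite dimension by Young measures
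and a mollified value function. Recent work still uses the mollification scheme
\cite{AS}, or invokes the principle as a tool \cite{CM,NZZ}.

Our purpose is to prove the three main theorems of \cite{ALR} directly, the
superposition principle included. The argument has three parts.
\begin{itemize}
\item \emph{Duality}: The matrix elements of the hierarchy equation are the
Liouville equation tested on monomials. The Weierstrass theorem then replaces the
characteristic equation, the series expansions and the polarization of
\cite{ALR}.
\item \emph{Probabilistic representation}: Let $w$ be any smooth field. The test
function $f\big(x+\int_t^bw(\tau,x)\,d\tau\big)$ shows that one Euler step along
$w$ maps $\mu_a$ to $\mu_b$, up to an error
$\int_a^b\!\int|v-w|\,d\mu_t\,dt+O((b-a)^2)$ in the Wasserstein distance $W_1$.
These errors add up without amplification, and a single limit on path space gives
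the representation.
\item \emph{Uniqueness}: Inner regularity replaces the construction of a Borel
flow by descriptive set theory.
\end{itemize}

Several ideas are borrowed. The overall strategy is that of \cite{ALR}, and a
polynomial approximation is also used in \cite{CM} to pass from a hierarchy to a
Liouville equation. Gluing optimal plans along a time grid is Lisini's method
\cite{Li}. Path measures are built from Euler schemes in \cite{CCDP,CSS}. Our test
function is a first-order version of the classical duality method for transport
equations. For the \emph{minimal} velocity field, $\mu_{t+h}$ is compared with an
Euler step in \cite[Prop.~8.4.6]{AGS}. The identification of the limit through
continuous approximations of $v$ follows \cite[Thm.~8.2.1]{AGS}.

What is new, to our knowledge, is the use of the one-step estimate for an
\emph{arbitrary} field (Lemma \ref{onestep}) to prove the superposition principle.
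Optimal plans between the measures $\mu_t$ themselves cannot detect $v$: the
uniform measure on a circle is stationary under rotation, and these plans leave
every point at rest. We therefore take the Euler step first, and use optimal
transport only to correct its error.

\subsection{Preliminaries}

The framework is that of \cite{ALR}. We write $\mu(f)=\int f\,d\mu$, and $I$ is a
bounded open interval with a fixed initial time $t_0\in I$.

\medskip\noindent
\emph{Rigged Hilbert spaces}: Let $\zed$ be a separable complex Hilbert space and
$A\geq c>0$ a self-adjoint operator on it. The norms $\|A^{\tau/2}x\|_{\zed}$
define a scale of Hilbert spaces $\mathscr Z_\tau$. Fix $0\leq s\leq\sigma$, so
that $\zeds\subset\zed\subset\zedsi$, and put
\[
K_R=\{x\in\zeds:\|x\|_{\zeds}\leq R\}.
\]
Closed balls of $\zeds$ are weakly compact in $\zedsi$, hence closed. By
separability, the norm and weak topologies of the three spaces therefore define
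the same Borel subsets of $K_R$. The same holds for the unit ball of $\zed$, with
the topologies of $\zed$ and $\zedsi$.

\medskip\noindent
\emph{Initial value problem}: Let $v:\R\times\zeds\to\zedsi$ satisfy
\begin{equation}\label{A0}\tag{A0}
v\text{ is Borel, bounded on bounded sets, and }
v(t,e^{i\theta}x)=e^{i\theta}v(t,x)\text{ for all }\theta\in\R.
\end{equation}
We write $v_t=v(t,\cdot)$. A \emph{weak solution} over $I$ of
\begin{equation}\label{ivp}\tag{ivp}
\dot u(t)=v(t,u(t)),\qquad u(t_0)=x,
\end{equation}
is a function $u\in L^\infty(I,\zeds)\cap W^{1,\infty}(I,\zedsi)$ with $u(t_0)=x$
that satisfies the equation almost everywhere. We always take the representative
that is continuous in $\zedsi$.

\medskip\noindent
\emph{Hierarchy equations}: Let $\mathscr M$ be the set of $U(1)$-invariant Borel
probability measures on the closed unit ball of $\zed$. The set of
\emph{symmetric hierarchies} is $\mathscr H=\Phi(\mathscr M)$, where
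\[
\Phi(\mu)=(\gamma^{(k)})_{k\in\N},\qquad
\gamma^{(k)}=\int|x^{\otimes k}\rangle\langle x^{\otimes k}|\,d\mu(x).
\]
We check in Section \ref{structure} that $\Phi$ is injective, and recall there the
equivalent definition of $\mathscr H$ by limits of quantum states. For an operator
$G$ on $k$ particles, put
$\widehat G=(A^{-\sigma/2})^{\otimes k}\,G\,(A^{-\sigma/2})^{\otimes k}$. We
consider curves $t\in I\mapsto\gamma_t=\Phi(\mu_t)\in\mathscr H$ such that, for
some $R>0$ and all $k\in\N$,
\begin{equation}\label{A1}\tag{A1}
\left\{\begin{array}{l}
\|(A^{s/2})^{\otimes k}\gamma_t^{(k)}(A^{s/2})^{\otimes k}\|_{\mathscr L^1}
\leq R^{2k}\quad\text{for all }t\in I,\\[3pt]
t\mapsto\widehat\gamma_t^{(k)}\text{ is weak-$*$ continuous in the trace class }
\mathscr L^1.
\end{array}\right.
\end{equation}
The \emph{hierarchy equation} of \eqref{ivp} is
\begin{equation}\label{hier}
\gamma_t^{(k)}=\gamma_{t_0}^{(k)}+\int_{t_0}^t\sum_{j=1}^k
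\big(C^+_{j,k}\gamma_\tau+C^-_{j,k}\gamma_\tau\big)\,d\tau,
\qquad t\in I,\ k\in\N,
\end{equation}
where
\[
C^+_{j,k}\gamma_t=\int\big|x^{\otimes k}\big\rangle\big\langle
x^{\otimes j-1}\otimes v(t,x)\otimes x^{\otimes k-j}\big|\,d\mu_t(x),\qquad
C^-_{j,k}\gamma_t=(C^+_{j,k}\gamma_t)^*.
\]
It is understood in $\mathscr L^1(\zed^{\otimes k})$, after applying
$G\mapsto\widehat G$ to each term. The system \eqref{GP}, written in the
interaction picture, corresponds to $v(t,x)=-ie^{-it\Delta}g(e^{it\Delta}x)$ with
$g(u)=(V*|u|^2)u$.

\medskip\noindent
\emph{Liouville equations}: Let $E$ denote $\zedsi$ regarded as a real Hilbert
space, with norm $|\cdot|$, and let $D$ be the real differential in $x$. A
\emph{cylindrical function} is a function $\varphi(t,x)=\psi(t,\pi x)$, where
$\pi x\in\R^n$ lists the coordinates of $x$ along a finite orthonormal family of
$E$. We consider curves $t\in I\mapsto\mu_t\in\mathscr M$ such that, for some
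$R>0$,
\begin{equation}\label{A2}\tag{A2}
\left\{\begin{array}{l}
\mu_t(K_R)=1\quad\text{for all }t\in I,\\[3pt]
t\mapsto\mu_t(f)\text{ is continuous for every bounded weakly continuous }
f:\zedsi\to\R.
\end{array}\right.
\end{equation}
The \emph{Liouville equation} is the requirement that
\begin{equation}\label{liou}
\int_I\mu_t\big(\partial_t\varphi+D\varphi[v_t]\big)\,dt=0
\end{equation}
for every cylindrical $\varphi$ with $\psi\in\mathscr C_0^\infty(I\times\R^n)$.

\subsection{Highlighted results}

The following are the three main theorems of \cite{ALR}. In each of them $v$
satisfies \eqref{A0}.

\begin{thm}[Duality]\label{duality}
Let $\gamma_t=\Phi(\mu_t)$ for $t\in I$. The curve $(\gamma_t)$ satisfies
\eqref{A1} and the hierarchy equation \eqref{hier} if and only if $(\mu_t)$
satisfies \eqref{A2} and the Liouville equation \eqref{liou}.
\end{thm}

\begin{thm}[Uniqueness principle]\label{uniq}
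Suppose that \eqref{ivp} has at most one weak solution over $I$ for each
$x\in\zeds$. Then two solutions of \eqref{hier} that satisfy \eqref{A1} and agree
at $t_0$ agree on $I$. The same is true for solutions of \eqref{liou} that satisfy
\eqref{A2}.
\end{thm}

\begin{thm}[Existence principle]\label{exist}
Let $\mathcal A\subset\zeds$ be a Borel set, and let
$\phi:\bar I\times\mathcal A\to\zeds$ be Borel and bounded on bounded sets.
Suppose that, for every $x\in\mathcal A$, the curve $\phi(\cdot,x)$ is a weak
solution of \eqref{ivp} over $I$, and that
\[
\|\phi(t,x)\|_{\zed}=\|x\|_{\zed},\qquad
\phi(t,e^{i\theta}x)=e^{i\theta}\phi(t,x)\qquad(t\in\bar I,\ \theta\in\R).
\]
Let $\gamma=\Phi(\nu)\in\mathscr H$ satisfy the bounds in the first line of
\eqref{A1}, with $\nu(\mathcal A)=1$. Then \eqref{hier} has a solution satisfying
\eqref{A1} and $\gamma_{t_0}=\gamma$.
\end{thm}

No result of \cite{ALR} or \cite{AL} is used in the proofs. The textbook facts
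that we need about measures are stated in the Appendix. We do not revisit the
applications in \cite{ALR}, nor its conditional uniqueness results for fields that
violate \eqref{A0}.

\section{Structure of symmetric hierarchies}\label{structure}

A symmetric hierarchy is the list of moments of a measure. To make this precise,
call \emph{monomial of bidegree} $(k,l)$ a function
\[
p(x)=\prod_{i=1}^k\langle y_i,x\rangle_{\zedsi}\;
\prod_{j=1}^l\langle x,z_j\rangle_{\zedsi},\qquad y_i,z_j\in\zedsi,
\]
with the inner product antilinear on the left. A \emph{polynomial} is a linear
combination of monomials. Let $\mu\in\mathscr M$ and $\gamma=\Phi(\mu)$. Since
$p(e^{i\theta}x)=e^{i(k-l)\theta}p(x)$, we have
\begin{equation}\label{moments}
\mu(p)=0\quad\text{if }k\neq l,\qquad\qquad
\mu(p)=\langle\mathbf y,\widehat\gamma^{(k)}\mathbf z\rangle\quad\text{if }k=l\geq1,
\end{equation}
where $\mathbf y=\bigotimes_iA^{-\sigma/2}y_i$ and
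$\mathbf z=\bigotimes_jA^{-\sigma/2}z_j$. Every product vector of
$\zed^{\otimes k}$ has this form. By the Stone-Weierstrass theorem, polynomials
are uniformly dense in the weakly continuous functions on any weakly compact
subset of $\zedsi$. Hence $\Phi$ is injective.

\begin{lem}\label{reg}
The curve $\gamma_t=\Phi(\mu_t)$ satisfies \eqref{A1} if and only if $(\mu_t)$
satisfies \eqref{A2}. Both conditions mean that $\mu_t(K_R)=1$ for all $t$, and
that $t\mapsto\mu_t(p)$ is continuous for every polynomial $p$.
\end{lem}

\begin{proof}
Set $\|x\|_{\zeds}=+\infty$ outside $\zeds$. Spectral truncation of $A$ and
monotone convergence show that the trace norm in \eqref{A1} equals
$\int\|x\|_{\zeds}^{2k}\,d\mu_t$. These integrals are at most $R^{2k}$ for all $k$
if and only if $\mu_t(K_R)=1$. Assume that this holds.

The operators $\widehat\gamma^{(k)}_t$ are bounded in $\mathscr L^1$ uniformly in
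$t$. So they are weak-$*$ continuous if and only if their matrix elements between
product vectors are continuous. By \eqref{moments}, this is the continuity of all
the functions $\mu_t(p)$. That in turn is equivalent to the second line of
\eqref{A2}: polynomials are dense in the weakly continuous functions on $K_R$, and
each polynomial agrees on $K_R$ with a bounded truncation of itself.
\end{proof}

Under \eqref{A2}, the monotone class theorem shows that
$t\mapsto\mu_t(g(t,\cdot))$ is Borel for every bounded Borel function $g$ on
$I\times K_R$. As $v$ is bounded on $I\times K_R$, all the integrals in
\eqref{hier} and \eqref{liou} are well defined.

\begin{remark}
When $\dim\zed=\infty$, the set $\mathscr H$ is also the set of subsequential
weak-$*$ limits of the reduced density matrices of bosonic $n$-particle states
$\varrho_n$. That every such limit belongs to $\Phi(\mathscr M)$ is the weak
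quantum de Finetti theorem \cite{AN08,LNR}, which underlies the very definition of
\eqref{hier}. For the converse we argue as in \cite{ALR}. Let $(f_n)$ be an
orthonormal basis of $\zed$ and $\Pi_n$ the projection on its first $n$ vectors.
For $\|x\|_{\zed}\leq1$, the unit vectors
$x_n=\Pi_nx+(1-\|\Pi_nx\|_{\zed}^2)^{1/2}f_{n+1}$ converge weakly to $x$. By
dominated convergence, the reduced density matrices of
$\varrho_n=\int|x_n^{\otimes n}\rangle\langle x_n^{\otimes n}|\,d\mu(x)$ converge
weak-$*$ to $\Phi(\mu)$.
\end{remark}

\section{The Liouville-hierarchy duality}

Theorem \ref{duality} follows from Lemma \ref{reg} and the next proposition.

\begin{prop}\label{equiv}
Assume \eqref{A0} and \eqref{A2}. The following are equivalent.
\begin{itemize}
\item[(i)] The curve $\gamma_t=\Phi(\mu_t)$ solves \eqref{hier}.
\item[(ii)] For every polynomial $p$ and all $a,b\in I$,
$\ \mu_b(p)-\mu_a(p)=\int_a^b\mu_t(Dp[v_t])\,dt$.
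\item[(iii)] For every cylindrical $\varphi$ with
$\psi\in\mathscr C^1(\R\times\R^n)$ and all $a,b\in I$,
\begin{equation}\label{weak}
\mu_b(\varphi(b,\cdot))-\mu_a(\varphi(a,\cdot))
=\int_a^b\mu_t\big(\partial_t\varphi+D\varphi[v_t]\big)\,dt.
\end{equation}
\item[(iv)] The curve $(\mu_t)$ solves \eqref{liou}.
\end{itemize}
\end{prop}

\begin{proof}
(i)$\Leftrightarrow$(ii): Let $p$ be a monomial of bidegree $(k,l)$. By
\eqref{A0}, both $p$ and $Dp[v_t]$ are multiplied by $e^{i(k-l)\theta}$ under
$x\mapsto e^{i\theta}x$. So (ii) reads $0=0$ unless $k=l\geq1$. In that case the
Leibniz rule gives
\[
\mu_t(Dp[v_t])=\sum_{j=1}^k\big\langle\mathbf y,
\big(\widehat{C^+_{j,k}\gamma_t}+\widehat{C^-_{j,k}\gamma_t}\big)\mathbf z\big\rangle .
\]
By \eqref{moments}, (ii) with $a=t_0$ is thus the matrix element of \eqref{hier}
between $\mathbf y$ and $\mathbf z$. Product vectors span a dense subspace, and
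the case of general $a$ follows by subtraction.

(ii)$\Rightarrow$(iii): The product rule in $t$ gives \eqref{weak} for
$\varphi=t^mp(x)$, hence whenever $\psi$ is a polynomial. On a compact box
containing $\bar I\times\pi(K_R)$, polynomials are dense in the $\mathscr C^1$
norm. Since $v$ is bounded on $I\times K_R$, we can pass to the limit.

(iii)$\Rightarrow$(iv): Choose $a,b\in I$ on either side of the time support of
$\psi$.

(iv)$\Rightarrow$(ii): Taking real and imaginary parts, we may assume that
$p=Q\circ\pi$ with $Q$ a real polynomial on $\R^n$. Apply \eqref{liou} to
$\chi(t)\,(\zeta Q)(\pi x)$, where $\chi\in\mathscr C_0^\infty(I)$ and
$\zeta\in\mathscr C_0^\infty(\R^n)$ equals $1$ near $\pi(K_R)$. We find that the
continuous function $\mu_t(p)$ has the bounded distributional derivative
$\mu_t(Dp[v_t])$. This is (ii).
\end{proof}

\section{Uniqueness and existence principles}

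\subsection{Probabilistic representation}

In this subsection $(\mu_t)$ satisfies \eqref{A2} and \eqref{weak}. We translate
time so that $I=(0,T)$. We also redefine $v$ to be $0$ outside $I\times K_R$, so
that it is a Borel map $\R\times E\to E$ with $|v|\leq M$ for some $M$.

Let $\mathfrak X=\mathscr C(\bar I,E)$ with the uniform norm, and let
$\ev_t(u)=u(t)$. For a bounded Borel field $w:\R\times E\to E$ and
$u\in\mathfrak X$, put
\[
\|w\|_1=\int_I\mu_t(|w_t|)\,dt,\qquad
\mathcal D_w(u)=\sup_{t\in\bar I}\Big|u(t)-u(t_0)-\int_{t_0}^tw(\tau,u(\tau))\,d\tau\Big|.
\]
The function $\mathcal D_w$ is Borel, by Fubini's theorem and because rational $t$
suffice in the supremum. It is continuous if $w$ is Lipschitz. Hence
\[
\mathcal S_R=\{u\in\mathfrak X:\ u(\bar I)\subset K_R,\ \mathcal D_v(u)=0\}
\]
is a Borel set. Each $u\in\mathcal S_R$ is a weak solution of \eqref{ivp} with
$x=u(t_0)$.

\begin{prop}\label{super}
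There is a Borel probability measure $\eta$ on $\mathfrak X$ such that
$\eta(\mathcal S_R)=1$ and $(\ev_t)_\sharp\eta=\mu_t$ for all $t\in I$.
\end{prop}

Fix an orthonormal basis of $E$, and let $P_n$ be the projection on its first $n$
vectors. Call a map on $E$ or $\R\times E$ \emph{regular} if it is Lipschitz and
$\mathscr C^1$ and if, for some $n$, it depends on $x$ only through $P_nx$ and
takes values in $\R$ or $P_nE$. The distance $W_1$ is recalled in Theorem
\ref{KR}. The next lemma is the heart of the proof.

\begin{lem}\label{onestep}
Let $w$ be a regular field with Lipschitz constant $L$, and define the Euler step
$S_{a,b}(x)=x+\int_a^bw(\tau,x)\,d\tau$. For $a<b$ in $I$,
\begin{equation}\label{key}
W_1\big((S_{a,b})_\sharp\mu_a,\ \mu_b\big)\leq
\int_a^b\mu_t(|v_t-w_t|)\,dt+LM(b-a)^2.
\end{equation}
\end{lem}

\begin{proof}
Let $f:E\to\R$ be regular and $1$-Lipschitz. The function
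$\varphi(t,x)=f(S_{t,b}(x))$ is cylindrical and $\mathscr C^1$, with
$\varphi(b,\cdot)=f$ and $\varphi(a,\cdot)=f\circ S_{a,b}$. By the chain rule,
\[
\partial_t\varphi+D\varphi[v_t]
=Df(S_{t,b}(x))\Big[v_t(x)-w_t(x)+\int_t^bDw(\tau,x)[v_t(x)]\,d\tau\Big].
\]
For $a\leq t\leq b$ this is at most $|v_t(x)-w_t(x)|+LM(b-a)$. So \eqref{weak}
bounds $\mu_b(f)-\mu_a(f\circ S_{a,b})$ by the right-hand side of \eqref{key}. By
Lemma \ref{approx}(i) and dominated convergence, the bound holds for every
$1$-Lipschitz $f$. The duality formula of Theorem \ref{KR} gives \eqref{key}.
\end{proof}

The choice $w=0$ yields
\begin{equation}\label{lip}
W_1(\mu_a,\mu_b)\leq M|b-a|.
\end{equation}
We now chain the Euler steps. For $0<h<T$, let
$\mathcal G=\{h,2h,\dots\}\cap I$. For $t\in I$, let
$[t]=h\max(1,\lfloor t/h\rfloor)$. Then $[t]\in\mathcal G$ and $|t-[t]|\leq h$.

\begin{lem}\label{chain}
Let $w$ be a regular field with Lipschitz constant $L$ and $|w|\leq M$. There are
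random variables $X_a$ with law $\mu_a$, $a\in\mathcal G$, such that the step
process $Y(t)=X_{[t]}$ and the $M$-Lipschitz random curve
\[
U(t)=X_h+\int_h^tw(\tau,Y(\tau))\,d\tau
\]
satisfy $\ \EE|U(t)-Y(t)|\leq\|v-w\|_1+(LT+1)Mh\ $ for all $t\in I$.
\end{lem}

\begin{proof}
For $a,a+h\in\mathcal G$, take an optimal plan between
$(S_{a,a+h})_\sharp\mu_a$ and $\mu_{a+h}$, and let $\kappa_a(z,dy)$ be its kernel
with respect to the first variable. Let $(X_a)$ be the Markov chain in which $X_h$
has law $\mu_h$ and $X_{a+h}$ is drawn from $\kappa_a(S_{a,a+h}(X_a),\cdot)$. By
induction, $X_a$ has law $\mu_a$, and the pair $(S_{a,a+h}(X_a),X_{a+h})$ is
distributed according to the optimal plan. For $b\in\mathcal G$ we have the
telescoping identity
\[
X_b-U(b)=\sum_{a\in\mathcal G,\ a<b}\big(X_{a+h}-S_{a,a+h}(X_a)\big).
\]
The sum has at most $T/h$ terms, so Lemma \ref{onestep} gives
$\EE|X_b-U(b)|\leq\|v-w\|_1+LMTh$. Take $b=[t]$ and use $|U(t)-U([t])|\leq Mh$.
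\end{proof}

\begin{proof}[Proof of Proposition \ref{super}]
By Lemma \ref{approx}(ii), there are regular fields $w_n$ with $|w_n|\leq M$ and
$\|v-w_n\|_1\to0$. Let $L_n$ be their Lipschitz constants, and choose
$h_n\in(0,T)$ with $(1+L_n)h_n\to0$. Lemma \ref{chain} provides $U_n$ and $Y_n$
such that
\[
\delta_n:=\sup_{t\in I}\EE|U_n(t)-Y_n(t)|\longrightarrow0.
\]

\emph{The marginals.} By \eqref{lip}, the law of $Y_n(t)$ is within $Mh_n$ of
$\mu_t$ for the distance $W_1$. Hence the law of $U_n(t)$ converges to $\mu_t$ for
each $t\in I$. The curves $U_n$ are $M$-Lipschitz, so by Lemma \ref{tight} their
laws converge narrowly, along a subsequence, to a probability measure $\eta$ on
$\mathfrak X$. Then $(\ev_t)_\sharp\eta=\mu_t$ for all $t\in I$. In particular,
$\eta$-almost every curve lies in the closed set $K_R$ at all rational times of
$I$, and therefore at all times.

\emph{The equation.} Fix $j$. Since $\dot U_n(t)=w_n(t,Y_n(t))$ almost everywhere,
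\[
\mathcal D_{w_j}(U_n)\leq\int_I|w_n-w_j|(t,Y_n(t))\,dt
+L_j\int_I|Y_n(t)-U_n(t)|\,dt.
\]
The function $|w_n-w_j|(t,\cdot)$ is $(L_n+L_j)$-Lipschitz. Replacing the law of
$Y_n(t)$ by $\mu_t$, we obtain
\[
\EE\,\mathcal D_{w_j}(U_n)\leq\|w_n-w_j\|_1+T(L_n+L_j)Mh_n+TL_j\delta_n .
\]
As $\mathcal D_{w_j}$ is continuous and nonnegative, the limit $n\to\infty$ gives
$\eta(\mathcal D_{w_j})\leq\|v-w_j\|_1$. Finally,
$\mathcal D_v(u)\leq\mathcal D_{w_j}(u)+\int_I|v-w_j|(t,u(t))\,dt$, and $\eta$ has
marginals $\mu_t$. Therefore
\[
\eta(\mathcal D_v)\leq2\|v-w_j\|_1 .
\]
Letting $j\to\infty$, we conclude that $\mathcal D_v=0$ holds $\eta$-almost
everywhere.
\end{proof}

\subsection{Existence and uniqueness of solutions}

\begin{proof}[Proof of Theorem \ref{uniq}]
By Theorem \ref{duality} and the injectivity of $\Phi$, it suffices to consider
two solutions $(\mu_t)$ and $(\tilde\mu_t)$ of \eqref{liou} that satisfy
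\eqref{A2}, with $\mu_{t_0}=\tilde\mu_{t_0}$. We may take the same $R$ for both.
Propositions \ref{equiv} and \ref{super} represent them by measures $\eta$ and
$\tilde\eta$ concentrated on $\mathcal S_R$.

By hypothesis, $\ev_{t_0}$ is injective on $\mathcal S_R$. If
$C\subset\mathcal S_R$ is compact, then $F=\ev_{t_0}(C)$ is compact and
$\mathcal S_R\cap\ev_{t_0}^{-1}(F)=C$. Hence
\[
\eta(C)=\mu_{t_0}(F)=\tilde\mu_{t_0}(F)=\tilde\eta(C).
\]
Inner regularity gives $\eta=\tilde\eta$, and so $\mu_t=\tilde\mu_t$ for all
$t\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
As in Lemma \ref{reg}, $\nu(K_R)=1$ for some $R$. Put
$\mu_t=\phi(t,\cdot)_\sharp\nu$, so that $\mu_{t_0}=\nu$. The two identities
satisfied by $\phi$ show that $\mu_t\in\mathscr M$. Since $\phi$ is bounded on
bounded sets, all the $\mu_t$ are concentrated on one ball $K_{R'}$. For a
polynomial $p$ and $x\in\mathcal A\cap K_R$, the chain rule gives
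\[
p(\phi(b,x))-p(\phi(a,x))=\int_a^b\big(Dp[v_t]\big)(\phi(t,x))\,dt,
\]
with a uniformly bounded integrand. Integrating in $\nu$, we obtain the identity
of Proposition \ref{equiv}(ii), and in particular the continuity of $\mu_t(p)$. By
Lemma \ref{reg} and Proposition \ref{equiv}, the curve $\gamma_t=\Phi(\mu_t)$
satisfies \eqref{A1} and \eqref{hier}.
\end{proof}

\appendix
\begin{center}{\bf Appendix}\end{center}

We state the two classical theorems used above and prove two routine lemmas. Here
$E$ is any separable real Hilbert space.

\section{Transport plans and narrow convergence}

\begin{thm}[Kantorovich-Rubinstein; {\cite[Thms.~4.1 and 5.10, Ch.~6]{Vi}}]
\label{KR}
Let $\alpha,\beta$ be Borel probability measures on $E$ with bounded support. The
infimum $W_1(\alpha,\beta)$ of $\int|x-y|\,d\Pi$, over the measures $\Pi$ on
$E\times E$ with marginals $\alpha$ and $\beta$, is attained, and
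\[
W_1(\alpha,\beta)=\sup\{\beta(f)-\alpha(f):\ f:E\to\R\text{ is $1$-Lipschitz}\}.
\]
Convergence for $W_1$ implies narrow convergence, that is, convergence against
bounded continuous functions.
\end{thm}

By disintegration, each such $\Pi$ can be written as $\alpha(dx)\,\kappa(x,dy)$
with a Borel probability kernel $\kappa$; see \cite[Thm.~5.3.1]{AGS}.

\begin{thm}[Prokhorov, Ulam; {\cite[Sects.~1 and 5]{Bi}}]
On a complete separable metric space, a family of Borel probability measures is
narrowly relatively compact if and only if it is tight. For each such measure, the
measure of a Borel set is the supremum of the measures of its compact subsets.
\end{thm}

\begin{lem}\label{tight}
Let $U_n:\bar I\to E$ be $M$-Lipschitz random curves such that the law of $U_n(t)$
converges narrowly for each $t\in I$. Then the laws of $U_n$ on
$\mathscr C(\bar I,E)$ have a narrowly convergent subsequence.
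\end{lem}

\begin{proof}
Let $(t_j)_{j\geq1}$ be dense in $I$ and let $\varepsilon>0$. Choose compact sets
$F_j\subset E$ with $\mathbb P(U_n(t_j)\notin F_j)\leq\varepsilon2^{-j}$ for all
$n$. By Ascoli's diagonal argument, the $M$-Lipschitz curves with $u(t_j)\in F_j$
for all $j$ form a compact set. It contains each $U_n$ with probability at least
$1-\varepsilon$, so Prokhorov's theorem applies.
\end{proof}

\section{Approximation by regular maps}

\begin{lem}\label{approx}
{\rm(i)} Every $1$-Lipschitz function $E\to\R$ is a pointwise limit of regular
$1$-Lipschitz functions.

{\rm(ii)} Let $m$ be a finite Borel measure on $\R\times E$, and let
$v:\R\times E\to E$ be Borel with $|v|\leq M$. There are regular fields $w_n$ with
$|w_n|\leq M$ and $\int|v-w_n|\,dm\to0$.
\end{lem}

\begin{proof}
Let $\rho_n$ be a smooth probability density on $\R\times P_nE$, supported in the
ball of radius $1/n$. For a Lipschitz map $g$, set
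\[
g_n(t,x)=P_n\int g(t-\tau,P_nx-y)\,\rho_n(\tau,y)\,d\tau\,dy,
\]
omitting the outer $P_n$ if $g$ is scalar. The maps $g_n$ are regular and converge
pointwise to $g$. Their Lipschitz constants and uniform norms do not exceed those
of $g$. This proves (i).

For (ii), bounded Lipschitz maps are dense in $L^1(m;E)$. Indeed, simple functions
built on closed sets $F$ are dense, and $(1-j\,\mathrm{dist}(\cdot,F))_+\to1_F$ as
$j\to\infty$. Composing a Lipschitz map with the projection on the closed ball of
radius $M$ keeps it Lipschitz and does not increase its distance to $v$. It
remains to apply the construction above and dominated convergence.
\end{proof}

\end{document}
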